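\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand\d{{\mathrm d}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\AGM}{\operatorname{AGM}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[Seven cases of the Boyd--Rodriguez-Villegas conjecture]{Quadratic twists and seven cases\\ of the Boyd--Rodriguez-Villegas conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Mahler measure of $x+1/x+y+1/y+k$ is an explicit rational multiple of $L'(E_k,0)$ for
$$
k^2=5,\ 7,\ 12,\ 13,\ -48,\ -64,\ -768.
$$
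The elliptic curves $E_k$ have conductors $275$, $147$, $72$, $507$, $144$, $80$ and $63$, and no complex multiplication. For six of them we locate the twisted $L$-value on an unramified double cover of a modular curve of genus one, and carry it over to $E_k$ by isogenies and Steinberg relations. The seventh evaluation rests on Jacobi's modular equation of degree five.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The (logarithmic) Mahler measure of a nonzero Laurent polynomial $P(x,y)$ is the average
$$
\m(P)=\int_0^1\!\!\int_0^1\log|P(e^{2\pi i\theta_1},e^{2\pi i\theta_2})|\,\d\theta_1\,\d\theta_2 .
$$
Its connection with $L$-values of elliptic curves, found by Deninger \cite{De}, has been studied most closely for the family
$$
P_k(x,y)=x+\frac1x+y+\frac1y+k.
$$
Write $n=k^2$ and, for an integer $n\ne0,16$, consider the elliptic curve
$$
E_k:\ Y^2=X\Bigl(X^2+\frac n8\Bigl(\frac n8-1\Bigr)X+\frac{n^2}{256}\Bigr)
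$$
over $\Q$. Boyd \cite{Bo} (for $k\in\Z$) and Rodriguez-Villegas \cite{RV} (for $k^2\in\Z$) conjectured that
\begin{equation}\label{conj}
\m(P_k)=r_k\,L'(E_k,0)\qquad\text{with }r_k\in\Q^\times .
\end{equation}
Rodriguez-Villegas settled three cases with complex multiplication. Thirteen more are due to Brunault, Lal\'\i n, Mellit, Rogers and Zudilin \cite{Br16,La,LR,RZ12,RZ14,Zu}. Together these sixteen values,
$$
n=-16,\,-9,\,-4,\,-2,\,-1,\,1,\,2,\,4,\,8,\,9,\,18,\,25,\,32,\,64,\,144,\,256,
$$
make up the list of proved cases in \cite[Table~1]{Sa}, and the recent account \cite{ABLR} records no others. Each of the corresponding curves has conductor at most $64$ and root number $+1$.

Our starting point is the case $k=3$, of conductor $21$. It was first proved by Brunault \cite{Br16}. Lal\'\i n, Samart and Zudilin \cite{LSZ} gave a second proof, in which an isogeny moves the problem to the elliptic curve $X_0(21)$, where modular units are available; see \cite{MS,Sa} for continuations of that approach. We show that a double cover of $X_0(21)$ gives access to the twists of this curve by $-7$ and $-3$, and that the same happens for suitable twists in levels $24$, $39$ and $55$. Adding one case that needs a separate argument, we obtain the following result.

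\begin{theorem}\label{main}
Conjecture \eqref{conj} holds in the following seven cases, where $N_k$ is the conductor of $E_k$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
k&\sqrt5&\sqrt7&2\sqrt3&\sqrt{13}&4\sqrt{-3}&8i&16\sqrt{-3}\\ \hline
N_k&275&147&72&507&144&80&63\\
r_k&-\frac18&\frac14&\frac12&-\frac18&\frac12&1&\frac74
\end{array}
$$
\end{theorem}

We take conductors, root numbers and Fourier coefficients of newforms from Cremona's tables \cite{Cr}. The root number $\varepsilon_k$ is $-1$ for $n=5,13$ and $+1$ in the other five cases, and
\begin{equation}\label{fe}
L'(E_k,0)=\varepsilon_k\frac{N_k}{4\pi^2}\,L(E_k,2).
\end{equation}

To describe the proof, consider the curves
$$
C_e:\ w^2=4\Bigl(u+\frac1u\Bigr)+e\qquad(e\ne\pm8).
$$
We take the origin $O$ at $u=0$ and let $T$ be the point of order two at $u=\infty$. The curve $P_k=0$ is birational to $C_{n-8}$. Let $\cR$ be Bloch's elliptic regulator function, normalized as in Section~\ref{regulator}, and put
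$$
\cR^-(Q)=\cR(Q)-\cR(Q+T).
$$
For $N=21,24,39,55$, let $f_N$ be the unique rational newform of weight $2$ and level $N$. Let $\chi_a$ be the Kronecker character of discriminant $a$, with $\chi_1=1$. Six of our cases are governed by the data in Table~\ref{data}.

\begin{table}[ht]
$$
\begin{array}{r|rrrrrc}
n&N&e&U_0&a&b&c\\ \hline
5&55&-3&2&5&1&11/10\\
13&39&5&2&13&1&3/2\\
7&21&1&-2&-7&-3&1\\
-768&21&1&-1&-3&-7&1\\
12&24&-4&-2&-3&-4&1\\
-48&24&-4&4&12&1&1
\end{array}
$$
\caption{The six cases treated through double covers.}\label{data}
\end{table}

\begin{theorem}\label{twist}
For each row of Table~\textup{\ref{data}}, let $Q=(u_0,w_0)$ be a point of $C_e$ with $u_0+1/u_0=U_0$. Then
$$
|\cR^-(Q)|=\frac{\pi c\,|w_0|}{4}\cdot\frac{L(f_N\otimes\chi_a,2)\,L(f_N\otimes\chi_b,1)}{L(\chi_{ab},2)} .
$$
\end{theorem}

In Section~\ref{modular} we identify the four curves $C_e$ in the table with modular curves. Theorem~\ref{twist} then follows in Section~\ref{rankin} from the Rankin--Selberg method. This way of computing regulators is due to Beilinson \cite{Be}. Explicit versions were given by Brunault \cite{Br06} and Mellit \cite{Me}, and Brunault \cite{Br12} used it to express twisted $L$-values through elliptic dilogarithms. What matters here is that the point $Q$ is a known torsion point.

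Sections~\ref{weier}--\ref{steinberg} relate $\cR^-(Q)$ to $\m(P_k)$. For $n=5,7,12,13$ this is immediate. For $n=-48$ and $-768$ the two quantities belong to different curves of an isogeny class, and we join them by Steinberg relations. One of these comes from a pair of parallel lines, a device of Mellit \cite{Me} that builds on work of Goncharov and Levin \cite{GL} and is also used in \cite{Br16}.

For the remaining case $k=8i$ we need another expression for the Mahler measure.

\begin{theorem}\label{integral}
Let $h>0$ and $k=8i/\sqrt h$, and define $\theta_h\in(0,\pi/2)$ by $\cot^2\theta_h=h$. Then
$$
\m(P_k)=\frac2\pi\int_0^{\theta_h}\arsinh\frac{\sqrt{1-(1+h)\sin^2\theta}}{\sqrt h\,\sin^3\theta}\,\d\theta .
$$
\end{theorem}

We prove this in Section~\ref{jacobi} by differentiating in the parameter, as is done for the identities in \cite{LSZ}. At $h=1$ the integral turns out to be taken along Jacobi's modular equation of degree five, and the method of Rogers and Zudilin \cite{RZ12,RZ14} converts it into an $L$-value.

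We do not prove \eqref{conj} in general, and none of our seven values of $k$ is a rational integer. Section~\ref{final} explains where the method stops.

\section{Weierstrass forms and isogenies}\label{weier}

The curve $C_e$ has the Weierstrass equation $(uw/2)^2=u(u^2+eu/4+1)$. We equip it with the differential $\omega=\d u/(uw)$. Its group law satisfies
$$
-(u,w)=(u,-w),\qquad (u,w)+T=(1/u,-w).
$$
The formulas
\begin{equation}\label{xy}
x=\frac{k-w}{2(u-1)},\qquad y=\frac{k+w}{2(u-1)},\qquad u=-\frac1{xy}
\end{equation}
identify $C_{n-8}$ with the curve $P_k=0$. The point $P=(1,k)$ satisfies $2P=T$, and
\begin{equation}\label{divxy}
(x)=(T)-(O)+(P)-(-P),\qquad (y)=(T)-(O)-(P)+(-P).
\end{equation}
Substituting $X=nu/16$ shows that $E_k$ is the quadratic twist of $C_{n-8}$ by $n$.

The quotient of $C_e$ by $T$ is
$$
C_e':\ V^2=(U^2-4)(4U+e),\qquad U=u+\frac1u,\quad V=\Bigl(u-\frac1u\Bigr)w.
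$$
We equip it with $\d U/V$, which pulls back to $\omega$. If $e_1,e_2,e_3$ are the roots of the cubic, we write $T_{e_j}=(e_j,0)$. The four points $S$ with $2S=T_{e_1}$ are those with
\begin{equation}\label{halve}
(U-e_1)^2=(e_1-e_2)(e_1-e_3).
\end{equation}

We will use the following maps, all of which are checked by substitution.
\begin{itemize}
\item[(i)] $(u,w)\mapsto(-u,iw)$ is an isomorphism $C_e\to C_{-e}$. The differential pulls back to $-i\omega$.
\item[(ii)] $(U,V)\mapsto(6-4U,8iV)$ is an isomorphism $C'_{-4}\to C'_{-56}$. The differential pulls back to $\frac i2\,\d U/V$.
\item[(iii)] Equip $A:Y^2=X(X+9)(X+16)$ with $\d X/Y$. Then $(X,Y)=(4U-8,4V)$ is an isomorphism $C_1'\to A$ preserving the differentials. Moreover,
$$
X=\frac{(U-2)(U-194)}{16(U+2)},\qquad Y=\frac{(U-26)(U+30)V}{128(U+2)^2}
$$
is an isogeny $C'_{-776}\to A$ with kernel $\{O,T_{-2}\}$, under which $\d X/Y$ pulls back to $8\,\d U/V$.
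\end{itemize}

\begin{lemma}\label{Lfun}
In each row of Table~\textup{\ref{data}} we have $L(E_k,s)=L(f_N\otimes\chi_a,s)$.
\end{lemma}

\begin{proof}
The curves $C_1,C_{-4},C_5,C_{-3}$ have conductors $21,24,39,55$, so that $L(C_e,s)=L(f_N,s)$. For $n=5,13$ we have $C_{n-8}=C_e$. For $n=-768$ these two curves are isogenous over $\Q$ by (iii). For $n=7,12,-48$, the curve $C_{n-8}$ is isogenous over $\Q$ to the twist of $C_e$ by $-1$, by (i) and (ii). It remains to twist by $n$.
\end{proof}

Finally we record some periods. For $h>-4$, the substitution $t=\tan^2(\theta/2)$ gives
\begin{equation}\label{agm}
\int_0^\infty\frac{\d t}{\sqrt{t\bigl((t+1)^2+ht\bigr)}}
=\pi\,{}_2F_1\Bigl(\frac12,\frac12;1;-\frac h4\Bigr)=\frac{\pi}{\AGM\bigl(1,\sqrt{1+h/4}\bigr)},
\end{equation}
where $\AGM$ is the arithmetic-geometric mean. Put
$$
\Omega_n=\frac{\pi}{\AGM(1,\sqrt n/4)}\quad(0<n<16),\qquad
\Omega_n=\frac{\pi}{\AGM(1,\sqrt{16-n}/4)}\quad(n<0).
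$$
By \eqref{agm}, $\Omega_n=|\int_\delta\omega|$, where $\delta$ is the loop on $C_{n-8}$ lying over $0\le u\le\infty$ in the first case and over $-\infty\le u\le0$ in the second. Since $\AGM(1,7)=\AGM(4,\sqrt7)$, we have
\begin{equation}\label{omegas}
\Omega_{-48}=\tfrac12\Omega_4,\qquad \Omega_{-768}=\tfrac14\Omega_7.
\end{equation}
For $|e|<8$, integration over $U\ge2$ and over $U\le-2$ shows that $C_e'$ has the period lattice
\begin{equation}\label{lattice}
\tfrac12\Omega_{8+e}\,\Z+\tfrac i2\Omega_{8-e}\,\Z .
\end{equation}

\section{Elliptic regulator}\label{regulator}

The material of this section goes back to Bloch \cite{Bl} and Deninger \cite{De}. We include the arguments because we need the exact constants.

Let $C=\C/\Lambda$ with differential $\omega=\d z$. Let $\lambda=\lambda_\Lambda$ be its Green function: the even function of mean zero, with constant Laplacian away from $0$, such that $\lambda(z)-\log|z|$ is smooth near $0$. Define
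$$
\cR(z_0)=\cR_\Lambda(z_0)=\int_C\lambda(z-z_0)\,\bar\partial\lambda(z)\wedge\d z,
$$
and extend $\cR$ to divisors by linearity. This function is odd. For lattices $\Lambda\subset\Lambda'$ we have $\lambda_{\Lambda'}(z)=\sum_{l\in\Lambda'/\Lambda}\lambda_\Lambda(z+l)$. Hence, for $\mu\in\C^\times$,
\begin{equation}\label{distr}
\cR_{\Lambda'}(z)=\sum_{l\in\Lambda'/\Lambda}\cR_\Lambda(z+l),\qquad \cR_{\mu\Lambda}(\mu z)=\mu\,\cR_\Lambda(z).
\end{equation}

For functions $g,h$ with divisors $\sum m_i(a_i)$ and $\sum n_j(b_j)$, put
$$
(g)\diamond(h)=\sum_{i,j}m_in_j(a_i-b_j),\qquad \eta(g,h)=\log|g|\,\d\arg h-\log|h|\,\d\arg g .
$$
The function $\log|g|$ differs from $\sum m_i\lambda(z-a_i)$ by a constant, and $\int_C\bar\partial\lambda\wedge\d z=0$. Therefore
\begin{equation}\label{bloch}
\begin{aligned}
\int_C\log|g|\,\overline{\d h/h}\wedge\omega&=2\,\cR\bigl((g)\diamond(h)\bigr),\\
\int_C\eta(g,h)\wedge\omega&=2i\,\cR\bigl((g)\diamond(h)\bigr).
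\end{aligned}
\end{equation}
The form $\eta(g,1-g)$ is the differential of the Bloch--Wigner dilogarithm of $g$. Thus $\cR((g)\diamond(1-g))=0$, and $\{g,h\}\mapsto\cR((g)\diamond(h))$ is a homomorphism on $K_2(\C(C))\otimes\Q$.

\begin{lemma}\label{iso}
Let $\varphi\colon C\to C'$ be an isogeny of degree $2$ with kernel $\{O,T\}$, such that the differential of $C'$ pulls back to that of $C$. Let $\epsilon\colon C'[2]\to\{\pm1\}$ be the character with kernel $\varphi(C[2])$. If $Q\in C$ and $S\in C'$ satisfy $2S=\pm\varphi(Q)$, then
$$
\cR_C(Q)-\cR_C(Q+T)=\pm2\sum_{t\in C'[2]}\epsilon(t)\,\cR_{C'}(S+t).
$$
\end{lemma}

\begin{proof}
The period lattices satisfy $\Lambda\subset\Lambda'\subset\frac12\Lambda$, and $\ker\epsilon=\frac12\Lambda/\Lambda'$. If $z$ represents $Q$, then \eqref{distr} gives
$$
\cR_\Lambda(z)=2\,\cR_{\Lambda/2}(z/2)=2\sum_{t\in\ker\epsilon}\cR_{\Lambda'}(z/2+t).
$$
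Adding $T$ to $Q$ moves $z/2$ by a point of $C'[2]$ outside $\ker\epsilon$. This proves the formula for $S=z/2$, and another choice of $S$ affects only the sign.
\end{proof}

For the isogeny $C_e\to C_e'$, the kernel of $\epsilon$ is $\{O,T_{-e/4}\}$.

\begin{lemma}\label{mahler}
For real $n<16$, $n\ne0$, we have $|\cR(P)|=\frac\pi8\,\Omega_n\,\m(P_k)$ on $C_{n-8}$.
\end{lemma}

\begin{proof}
By \eqref{divxy} and \eqref{bloch}, $|\int\eta(x,y)\wedge\omega|=16|\cR(P)|$. The tame symbols of $\{x,y\}$ have absolute value $1$ \cite[Section~4]{LSZ}. So $\eta=\eta(x,y)$ has no residues and defines a cohomology class on the complete curve. On the loop $\delta$ of Section~\ref{weier}, the functions \eqref{xy} are both real or both purely imaginary, whence $\int_\delta\eta=0$. For any loop $\gamma$, Riemann's bilinear relation now gives
$$
16\,|\gamma\cdot\delta|\,|\cR(P)|=\Omega_n\,\Bigl|\int_\gamma\eta\Bigr| .
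$$

If $0<k<4$, let $\gamma$ be the loop on which $|x|=1$ and $y$ is real. It consists of two arcs over $x+1/x\ge2-k$, interchanged by $y\mapsto1/y$. Jensen's formula gives $|\int_\gamma\eta|=4\pi\,\m(P_k)$. The loop meets $\delta$ at the two points with $x=1$. The form $\omega=\d x/(x(y-1/y))$ is imaginary along $\gamma$ and real along $\delta$, so the two loops are perpendicular geodesics of the flat torus. Thus $|\gamma\cdot\delta|=2$.

If $k=i\kappa$ with $\kappa>0$, let $\gamma$ be the loop $|x|=1$, $|y|>1$. Then $|\int_\gamma\eta|=2\pi\,\m(P_k)$. This loop meets $\delta$ only at its point with $x=i$, and does so transversally because $x$ is a local coordinate there. Thus $|\gamma\cdot\delta|=1$. The lemma follows in both cases.
\end{proof}

\section{Steinberg relations}\label{steinberg}

Fix a row of Table~\ref{data} and a point $Q=(u_0,w_0)\in C_e$ as in Theorem~\ref{twist}. Note that $w_0^2=4U_0+e\ne0$. Put $v=(w_0-w)/(w_0+w)$. Then
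$$
(u)=2(O)-2(T),\qquad (v)=(Q)+(T-Q)-(-Q)-(T+Q),
$$
so that
\begin{equation}\label{uv}
\cR\bigl((u)\diamond(v)\bigr)=-8\,\cR^-(Q).
\end{equation}

\begin{proposition}\label{transfer}
The value $\cR(P)$ on $C_{n-8}$ and the value $\cR^-(Q)$ on $C_e$ satisfy $|\cR(P)|=\alpha_n|\cR^-(Q)|$, where
$$
\alpha_5=\alpha_{13}=\alpha_7=\alpha_{12}=\tfrac12,\qquad \alpha_{-48}=1,\qquad \alpha_{-768}=\tfrac78 .
$$
\end{proposition}

\begin{proof}
Since $P+T=-P$, we have $\cR^-(P)=2\cR(P)$. For $n=5,13$ the point $Q$ is $\pm P$, and for $n=7,12$ it is sent to $\pm P$ by the map (i). This settles the first four cases.

\smallskip
\emph{The case $n=-48$.} For functions $s,t$, the Steinberg relation for $(1-s)/(1-t)$ reads $\{1-s,1-t\}=\{(1-s)/(1-t),s-t\}$ in $K_2\otimes\Q$. Taking the alternating sum over the four choices of signs in $(\pm s,\pm t)$, we get
\begin{equation}\label{st}
\Bigl\{\frac{1-s}{1+s},\frac{1-t}{1+t}\Bigr\}=\Bigl\{\frac{1-s^2}{1-t^2},\frac{s/t-1}{s/t+1}\Bigr\}.
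\end{equation}
We apply this on $C_{-4}$ with $s=(1-u)/(1+u)$ and $t=w/w_0$, where $w_0^2=12$. The left side is $\{u,v\}$. The right side comes from a symbol $\{g,h\}$ on $C'_{-4}$, because
$$
g=\frac{1-s^2}{1-t^2}=\frac{12}{(U+2)(4-U)},\qquad \frac st=-\frac{w_0(U-2)}V .
$$
Let $Q'$ be the image of $Q$ on $C'_{-4}$. By \eqref{halve} we have $2Q'=T_2$, and
$$
(g)=4(O)-2(T_{-2})-(Q')-(-Q').
$$
The function $s/t$ is odd, with divisor $(O)+(T_2)-(T_{-2})-(T_1)$. Its square equals $1$ exactly when $(U-1)^2=-3$, that is, at the four halves of $T_1$. Let $S$ be one of these at which $s/t=1$. The other such point is $T_2-S=S+T_{-2}$. Hence $(h)=\sum_t\epsilon(t)(S+t)$, where $\epsilon$ is the character of $C'_{-4}[2]$ with kernel $\{O,T_{-2}\}$.

Put $\Sigma(z)=\sum_t\epsilon(t)\cR(z+t)$, so that $\Sigma(z+t)=\epsilon(t)\Sigma(z)$. Since $\epsilon(2Q')=-1$,
$$
\cR\bigl((g)\diamond(h)\bigr)=-4\Sigma(S)+2\Sigma(S)+\Sigma(S-Q')+\Sigma(S+Q')=-2\Sigma(S).
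$$
Pulling back to $C_{-4}$ doubles this value, by \eqref{bloch}. So \eqref{uv} and \eqref{st} give $\Sigma(S)=2\cR^-(Q)$.

Now apply Lemma~\ref{iso} to $C_{-56}\to C'_{-56}$ and the point $P$, whose image is $T_2$. Under (ii), the points $T_2$ and $T_{14}$ of $C'_{-56}$ correspond to $T_1$ and $T_{-2}$ on $C'_{-4}$. Taking the factor $i/2$ into account, we find $2|\cR(P)|=|\Sigma(S)|$. Thus $\alpha_{-48}=1$.

\smallskip
\emph{The case $n=-768$.} We work on the curve $A$, with
$$
S=(-6-2\sqrt{-3},\,-6-10\sqrt{-3}),\qquad \ell=Y-(2+\sqrt{-3})X .
$$
Let $\bar S$ be the complex conjugate of $S$. The line $\ell=12+12\sqrt{-3}$ is tangent to $A$ at $\bar S$ and meets it again at $(-12,-12)$. Hence $2\bar S=2S=(-12,12)$ and $4S=(0,0)$. The chord through $\bar S$ and $-S$ has slope $\sqrt{-3}$, which gives $\bar S-S=(-16,0)$. The line $\ell=0$ passes through $S$ and $4S$. Thus
$$
(\ell)=(S)+(3S)+(4S)-3(O),\qquad (\ell-12-12\sqrt{-3})=2(\bar S)+(-2S)-3(O).
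$$
These two functions differ by a constant, so $\cR$ vanishes on the diamond product of their divisors:
$$
6\cR(\bar S)+2\cR(3\bar S)-3\cR(S)-3\cR(3S)+2\cR(S+\bar S)-4\cR(2S)=0 .
$$
The conjugate lines give the same relation with $S$ and $\bar S$ interchanged. Subtracting, and writing $\Delta_j=\cR(jS)-\cR(j\bar S)$, we obtain
\begin{equation}\label{parallel}
9\Delta_1+5\Delta_3=0 .
\end{equation}

Under $C_1\to C_1'\cong A$, the point $Q$ goes to $\pm2S$ and $T_{-1/4}$ corresponds to $(-9,0)=4S+(\bar S-S)$. Lemma~\ref{iso} therefore gives
$$
|\cR^-(Q)|=2\,|\Delta_1-\Delta_5|=2\,|\Delta_1+\Delta_3| .
$$
Next choose $S_1\in C'_{-776}$ with $2S_1=T_2$. Then $S_1+T_2=-S_1$ and $S_1+T_{194}=-(S_1+T_{-2})$. Applied to $C_{-776}\to C'_{-776}$, the lemma gives
$$
|\cR(P)|=2\,|\cR(S_1)-\cR(S_1+T_{-2})| .
$$
By \eqref{halve} we have $(U-2)^2=-768$ at $S_1$, so the isogeny in (iii) sends $S_1$ to a point with $X=-12$, that is, to $\pm2S$. It sends the $2$-torsion onto $\{O,4S\}$. A last application of the lemma, with the factor $8$ from (iii), yields
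$$
|\cR(P)|=2\cdot\tfrac18\cdot2\,|\Delta_1+\Delta_5|=\tfrac12|\Delta_1-\Delta_3| .
$$
By \eqref{parallel}, $|\cR(P)|=\frac75|\Delta_1|$ and $|\cR^-(Q)|=\frac85|\Delta_1|$. Thus $\alpha_{-768}=\frac78$.
\end{proof}

\section{Modular parametrizations}\label{modular}

Let $N=21,24,39,55$ and, correspondingly, $d=ab=21,12,13,5$. Write $f=f_N$, $\psi=\chi_d$ and $q=e^{2\pi i\tau}$. For $N=21,24$ put $\Gamma=\Gamma_0(N)$. For $N=39,55$ write $N=pd$, and let $\Gamma$ be generated by $\Gamma_0(N)$ and the Atkin--Lehner involution
$$
W=\frac1{\sqrt p}\begin{pmatrix}2&-(4p+1)/d\\ d&-2p\end{pmatrix}\begin{pmatrix}p&0\\0&1\end{pmatrix}.
$$
The curves $X_0(21)$ and $X_0(24)$ have genus one. The curves $X_0(39)$ and $X_0(55)$ have genus $3$ and $5$, and $W$ has $4$ and $8$ fixed points on them; moreover $f|W=f$, since the $p$-th coefficient of $f$ is $-1$. In all cases, then, the modular curve $X_\Gamma$ has genus one and holomorphic differential $f\,\d q/q$. It has $\nu=4,8,2,2$ cusps, respectively.

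We regard $\psi$ as a character of $\Gamma$. On $\Gamma_0(N)$ it is $\psi$ of the lower right entry. On the other coset, when there is one, we set
$$
\psi\biggl(\frac1{\sqrt p}\begin{pmatrix}*&*\\ *&pj\end{pmatrix}\biggr)=-\psi(j).
$$
This defines a character because $\psi(p)=1$. Since $\psi(2)=-1$, we have $\psi(W)=1$. Let $X$ be the modular curve of $\ker\psi$. For $N=21,24$ it is a subcover of the classical Shimura covering of $X_0(N)$.

\begin{lemma}\label{cover}
The double cover $X\to X_\Gamma$ is unramified. In particular, $X$ has genus one.
\end{lemma}

\begin{proof}
We check that $\psi$ is trivial on parabolic and elliptic elements. The trace of an element outside $\Gamma_0(N)$ lies in $\sqrt p\,\Z$, so parabolic elements belong to $\Gamma_0(N)$. The lower right entry $j$ of such an element satisfies $(j\mp1)^2\equiv0\pmod N$, hence $j\equiv\pm1\pmod d$.

Among the elliptic elements it is enough to treat those of trace zero, since all orders in $\mathrm{PSL}_2(\mathbb R)$ divide $6$. There are none in $\Gamma_0(N)$, because $-1$ is not a square modulo $N$. For one in the other coset, the determinant gives $pj^2\equiv-1\pmod d$. So $j\equiv\pm2\pmod d$ and $-\psi(j)=1$.
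\end{proof}

Take the cusp $\infty$ as the origin $O$ of $X$, and put $\omega=f\,\d q/q$. The covering involution is the translation by a point $T$ of order two. If $F$ is a modular form of weight $2$ on $\Gamma$ with character $\psi$, then $F/f$ is a function on $X$ that changes sign under this translation. Its poles are simple and lie at the cusps where $F$ does not vanish.

We use the Eisenstein series
$$
G_{a,b}(\tau)=g_{a,b}+\sum_{l,m\ge1}\chi_a(l)\chi_b(m)\,m\,q^{lm}\in M_2(\Gamma_0(d),\psi)\qquad(ab=d);
$$
see \cite[Chapter~7]{Mi}. Here $g_{a,b}=0$ if $a\ne1$, and $g_{1,d}=-B/4$, where $B=B_{2,\psi}$ is the generalized Bernoulli number:
\begin{equation}\label{bern}
B=8,\ 4,\ 4,\ \tfrac45\quad\text{for}\quad d=21,\ 12,\ 13,\ 5;\qquad L(\psi,2)=\pi^2B\,d^{-3/2}.
\end{equation}
The series $G_{1,d}$ vanishes at every cusp whose denominator is not divisible by $d$. For $N=39,55$ and $F\in M_2(\Gamma_0(d),\psi)$, the factorization of $W$ gives $F|W=-pF(p\tau)$. Hence $F(\tau)-pF(p\tau)$ is a form on $\Gamma$ with character $\psi$. Put
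$$
G=\begin{cases}-G_{1,21}(\tau)&\text{if }N=21,\\ -2G_{1,12}(2\tau)&\text{if }N=24,\\ G_{1,d}(\tau)-p\,G_{1,d}(p\tau)&\text{if }N=39,55.\end{cases}
$$
In each case $G$ has constant term $2$ and vanishes at all cusps of $X_\Gamma$ other than $\infty$.

\begin{lemma}\label{param}
Let $w=G/f$, and let $u=q^2+O(q^3)$ be the solution of $\d u/u=G\,\d q/q$. Then $(u,w)$ is an isomorphism $X\to C_e$, with $e$ as in Table~\textup{\ref{data}}. It respects $O$, $T$ and $\omega$.
\end{lemma}

\begin{proof}
The function $w$ has simple poles at $O$ and $T$ and no others. The function $w(z)+w(-z)$ is holomorphic and changes sign under translation by $T$, so $w$ is odd.

Let $u_1$ be a function with divisor $2(O)-2(T)$, scaled so that $u_1(z)u_1(z+T)=1$. The differential $\d u_1/u_1-w\omega$ is holomorphic and changes sign under translation by $T$, so it vanishes. Thus $u_1=\mu u$ for a constant $\mu$. Both $w^2$ and $u_1+1/u_1$ are functions on $X_\Gamma$ whose only pole is a double pole at $\infty$. Comparing leading terms, we get
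$$
w^2=4/u+e+4\mu^2u
$$
for a constant $e$. The relevant expansions, with $u$ given modulo $q^7$ and $w$ modulo $q^4$, are
$$
\begin{array}{c|l|l|l}
N&f&u&w\\ \hline
21&q-q^2+q^3-q^4-2q^5-q^6+\dotsb&q^2-q^3+q^4-q^5&2/q+1+2q^3\\
24&q-q^3-2q^5+q^9+\dotsb&q^2-q^4&2/q+2q^3\\
39&q+q^2-q^3-q^4+2q^5+\dotsb&q^2+q^3+q^6&2/q-1+2q\\
55&q+q^2-q^4+q^5+\dotsb&q^2+q^3-q^5&2/q-1
\end{array}
$$
They give $\mu^2=1$ and $e=1,-4,5,-3$, respectively. Since $u$ is even of degree two and $w$ is odd, the map is an isomorphism. Finally, $\d u/(uw)=f\,\d q/q$.
\end{proof}

To each row of Table~\ref{data} we attach a second form on $\Gamma$ with character $\psi$:
$$
H=\begin{cases}G_{a,b}(\tau)-p\,G_{a,b}(p\tau)&\text{if }n=5,13,\\ G_{a,b}(\tau)&\text{if }n=7,-768,\\ G_{a,b}(\tau)+G_{a,b}(2\tau)&\text{if }n=12,\\ G_{a,b}(\tau)-2G_{a,b}(2\tau)&\text{if }n=-48.\end{cases}
$$

\begin{lemma}\label{H}
Let $\beta=1$ for $n=-768$ and $\beta=0$ otherwise. Then
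$$
\frac Hf=\frac{1/u-u+\beta w}{U-U_0},\qquad\text{equivalently,}\qquad
H\,\frac{\d q}q=-\frac1{w_0}\frac{\d v}v+\frac{\beta\,\d u}{u^2-U_0u+1}.
$$
\end{lemma}

\begin{proof}
The two formulas are equivalent because $\d v/v=w_0\,\d U/(w(U-U_0))$. The difference of the two sides of the first formula has only simple poles. They lie among the $2\nu-2$ cusps other than $O,T$ and the at most four points with $U=U_0$. The difference has the same order at $T$ as at $O$, so it vanishes identically as soon as it is $O(q^{\nu+2})$. Using the expansions above, and $u=q^2-q^4+O(q^{12})$ for $N=24$, we find that both sides equal
$$
\begin{array}{ll}
1+2q^2+2q^3+O(q^4)&(n=5,13),\\
1-2q^2+2q^3-2q^5+O(q^6)&(n=7),\\
1+2q-2q^2+O(q^6)&(n=-768),\\
1-2q^2+4q^4-6q^6+10q^8+O(q^{10})&(n=12),\\
1+4q^2+10q^4+24q^6+52q^8+O(q^{10})&(n=-48).
\end{array}
$$
This proves the lemma.
\end{proof}

\section{Rankin--Selberg integrals}\label{rankin}

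We first determine the central values that occur in Theorem~\ref{twist}. All our twists $f\otimes\chi$ have additive reduction at the primes dividing the conductor of $\chi$. Their coefficients are therefore $\chi(m)a_m$ for all $m$, where $f=\sum a_mq^m$.

\begin{lemma}\label{central}
The quotient $L(f\otimes\chi_b,1)/\Omega_n$ equals $1/4$ for $n=5,13,12,-48$. It equals $1/(2\sqrt3)$ for $n=7$, and $2/\sqrt7$ for $n=-768$.
\end{lemma}

\begin{proof}
This is a standard computation with modular symbols \cite[Chapter~II]{Cr}. For $r\in\Q$ put $\phi(r)=2\pi i\int_{i\infty}^rf(\tau)\,\d\tau$. Then
$$
\sqrt b\,L(f\otimes\chi_b,1)=\sum_{j\bmod|b|}\chi_b(j)\,\phi(j/|b|).
$$
For our four levels, a cusp of $X_0(N)$ is determined by the greatest common divisor of its denominator and $N$. The Hecke operator at a prime $l\nmid N$ thus multiplies each cusp by $l+1$. Consequently $(l+1-a_l)\phi(r)$ lies in the period lattice \eqref{lattice} of $X_\Gamma\cong C_e'$. Take $l=3$ for $N=55$ and $l=5$ otherwise; then $l+1-a_l$ is $4$ or $8$. Hence $\sqrt{|b|}\,L(f\otimes\chi_b,1)$ is an integer multiple of $\Omega/16$, where $\Omega=\Omega_{8+e}$ if $b=1$ and $\Omega=\Omega_{8-e}$ if $b<0$.

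A rough evaluation determines this integer. Each form $f\otimes\chi_b$ has root number $+1$ and level $M\le147$, so
$$
L(f\otimes\chi_b,1)=2\sum_{m\ge1}\frac{\chi_b(m)a_m}m\,e^{-2\pi m/\sqrt M}.
$$
Since $|a_m|\le2m$, the terms with $m>20$ contribute less than $10^{-3}$. We find
$$
\begin{array}{c|cccccc}
n&5&13&7&-768&12&-48\\ \hline
M&55&39&63&147&48&24\\
L(f\otimes\chi_b,1)&1.029&0.827&1.103&0.722&0.843&0.539\\
\Omega&4.115&3.307&3.822&3.822&3.372&4.313\\
\text{integer}&4&4&8&8&4&2
\end{array}
$$
The lemma now follows from \eqref{omegas}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{twist}}]
We compute
$$
I=\int_X\log|u|\;\overline{H\,\d q/q}\wedge\omega
$$
in two ways. When $\beta\ne0$, the second term of $H\,\d q/q$ in Lemma~\ref{H} is a multiple of $\d\log\bigl((u-u_0)/(u-1/u_0)\bigr)$. By \eqref{bloch} and the Steinberg relation it contributes nothing to $I$. So \eqref{bloch} and \eqref{uv} give
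\begin{equation}\label{first}
I=\frac{16}{\overline{w_0}}\,\cR^-(Q).
\end{equation}

Next consider
$$
\mathcal E(\tau,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\gamma)\,(\Im\gamma\tau)^s .
$$
This is the difference of the real-analytic Eisenstein series of $\ker\psi$ at the cusps $O$ and $T$. Both series continue meromorphically, and they have simple poles at $s=1$ with the same constant residue \cite[Chapters~3 and~6]{Iw}. Hence $\mathcal E$ is regular at $s=1$, and $\mathcal E(\tau,1)$ is harmonic. By its Fourier expansions, $\mathcal E(\tau,1)=\Im\tau+O(1)$ at $\infty$, and it is bounded at the cusps other than $O$ and $T$. The function $\log|u|+4\pi\mathcal E(\tau,1)$ is then bounded and harmonic on $X$ minus the cusps, and changes sign under translation by $T$. It follows that
$$
\log|u|=-4\pi\,\mathcal E(\tau,1).
$$

Write $H=\sum b_mq^m$ and $D(s)=\sum a_mb_mm^{-s}$, and let $\d A$ be the Euclidean area element of the upper half-plane. For large $s$, unfolding gives
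$$
\int_{X_\Gamma}\mathcal E(\tau,s)\,f\overline H\,\d A=(4\pi)^{-s-1}D(s+1)\int_0^\infty t^se^{-t}\,\d t .
$$
As $f$ decays exponentially at the cusps, the identity persists under analytic continuation. Since $\overline{\d q/q}\wedge\d q/q=8\pi^2i\,\d A$ and $X\to X_\Gamma$ has degree two, we obtain
\begin{equation}\label{second}
I=2\cdot8\pi^2i\cdot(-4\pi)\cdot\frac{D(2)}{16\pi^2}=-4\pi i\,D(2).
\end{equation}

It remains to evaluate $D(2)$. At a prime $l$, let $\xi_1,\xi_2$ be the reciprocal roots of the Euler factor of $f$, and let $\zeta_1=\chi_a(l)$ and $\zeta_2=l\chi_b(l)$ be those of $G_{a,b}$. By Rankin's identity, the Euler factor of the convolution of these two forms is
$$
(1-\xi_1\xi_2\zeta_1\zeta_2\,l^{-2s})\prod_{i,j}(1-\xi_i\zeta_j\,l^{-s})^{-1}.
$$
For $N=21,24$ the numbers $N$ and $d$ have the same prime factors, and for $N=24$ the coefficients $a_{2m}$ vanish. In these cases, therefore,
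$$
D(s)=\frac{L(f\otimes\chi_a,s)\,L(f\otimes\chi_b,s-1)}{L(\psi,2s-2)}.
$$
For $N=39,55$ the same holds away from $p$. At $p$ we have $a_{p^j}=(-1)^j$ and $b_{p^j}=1$, so the factor of $D(s)$ is $(1+p^{-s})^{-1}$. The factor of the right side is $(1-p^{1-s})(1+p^{-s})^{-1}$. At $s=2$ the right side must thus be multiplied by $p/(p-1)=c$. All three $L$-values are positive, and comparing \eqref{first} with \eqref{second} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}} for $k\ne8i$]
Lemmas~\ref{Lfun} and~\ref{mahler}, Proposition~\ref{transfer}, Theorem~\ref{twist} and \eqref{bern} combine to give
$$
\m(P_k)=2\alpha_n\,c\,\sqrt{|4U_0+e|}\cdot\frac{L(f\otimes\chi_b,1)}{\Omega_n}\cdot\frac{d^{3/2}}B\cdot\frac{L(E_k,2)}{\pi^2}.
$$
By Lemma~\ref{central}, the coefficient of $L(E_k,2)/\pi^2$ is
$$
\frac{275}{32},\quad\frac{507}{32},\quad\frac{147}{16},\quad\frac{441}{16},\quad9,\quad18
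$$
for $n=5,13,7,-768,12,-48$, respectively. Now apply \eqref{fe}.
\end{proof}

\section{Jacobi's modular equation}\label{jacobi}

This section contains the proof of Theorem~\ref{integral} and the evaluation of $\m(P_{8i})$.

\begin{proof}[Proof of Theorem~\textup{\ref{integral}}]
Write $F(z)={}_2F_1(\frac12,\frac12;1;z)$. Expanding the logarithm shows that
$$
\frac{\d}{\d\kappa}\m(P_{i\kappa})=\frac1\kappa\,F\Bigl(-\frac{16}{\kappa^2}\Bigr)
$$
for $\kappa>4$. This extends analytically to all $\kappa>0$, because $P_{i\kappa}$ has no zeros on the torus. As $\kappa\to0$, the measure decreases to $\m(P_0)=0$. Hence
\begin{equation}\label{mint}
\m(P_{8i/\sqrt h})=\int_h^\infty F(-t/4)\,\frac{\d t}{2t}.
\end{equation}

Let $\Phi(\theta,h)$ be the integrand in the theorem, extended by zero to $\theta_h\le\theta<\pi/2$, and put $z=\sin^2\theta$. Using $1-(1+h)z+hz^3=(1-z)(1-hz-hz^2)$, we find for $\theta<\theta_h$ that
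$$
-\frac{\partial\Phi}{\partial h}\,\d\theta=\frac1{4h}\,\frac{\d z}{\sqrt{z\,(1-(1+h)z)\,(1-hz-hz^2)}}.
$$
The substitution $1/z=1+h+t$ and \eqref{agm} give
$$
-\int_0^{\theta_h}\frac{\partial\Phi}{\partial h}\,\d\theta=\frac1{4h}\int_0^\infty\frac{\d t}{\sqrt{t\bigl((t+1)^2+ht\bigr)}}=\frac{\pi}{4h}\,F(-h/4).
$$
For fixed $\theta$, the function $\Phi$ is continuous and nonincreasing in $h$, and vanishes for $h\ge\cot^2\theta$. We integrate the last identity over $(h,\infty)$, interchange the integrals by Tonelli's theorem, and compare with \eqref{mint}.
\end{proof}

From now on $y$ is a positive real variable, and $\vartheta_2(y),\vartheta_3(y),\vartheta_4(y)$ are Jacobi's theta constants with nome $e^{-\pi y}$. The classical facts about them that we use can be found in \cite{BB}. The function $\sigma(y)=\vartheta_2(4y)/\vartheta_3(4y)$ decreases from $1$ to $0$ and satisfies
\begin{equation}\label{sigma}
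\frac{1-\sigma(y)}{1+\sigma(y)}=\frac{\vartheta_4(y)}{\vartheta_3(y)}=\sigma\Bigl(\frac1{4y}\Bigr).
\end{equation}
In particular $\arctan\sigma(y)+\arctan\sigma(1/(4y))=\pi/4$. Let $\chi=\chi_{-4}$, and let all sums below run over odd positive integers. Then
\begin{gather*}
\artanh\sigma(y)=2\sum_{j,l}\frac{e^{-\pi jly}}j,\qquad
\arctan\sigma(y)=2\sum_{m,r}\chi(mr)\frac{e^{-\pi mry}}m,\\
\vartheta_2(2y)^2=4\sum_{l,r}\chi(r)\,e^{-\pi lry}.
\end{gather*}
The first formula follows from \eqref{sigma} and the product expansions. The second follows from the first on multiplying the nome by $i$, and the third is the two-square theorem.

\begin{lemma}\label{RZ}
For real $\alpha,\beta>0$,
$$
J(\alpha,\beta):=-\int_0^\infty\artanh\sigma(\alpha y)\;\d\arctan\sigma(\beta y)=\frac\pi8\int_0^\infty\vartheta_2(\alpha y)^2\,\vartheta_4(\beta y)^2\,\frac{\d y}y .
$$
\end{lemma}

\begin{proof}
Replace $-\d\arctan\sigma(\beta y)$ by $\d\arctan\sigma(1/(4\beta y))$ and expand:
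$$
J(\alpha,\beta)=\frac\pi\beta\sum_{j,l,m,r}\chi(mr)\,\frac rj\int_0^\infty\exp\Bigl(-\pi\alpha jly-\frac{\pi mr}{4\beta y}\Bigr)\frac{\d y}{y^2}.
$$
The convergence is absolute, since at either end of the range one double series decays exponentially while the other grows at most polynomially. Following Rogers and Zudilin, we substitute $y\mapsto ry/j$ in each term and sum again:
$$
J(\alpha,\beta)=\frac\pi{16\beta}\int_0^\infty\vartheta_2(2\alpha y)^2\,\vartheta_2\Bigl(\frac1{2\beta y}\Bigr)^2\frac{\d y}{y^2}.
$$
It remains to use $\vartheta_2(1/y)^2=y\,\vartheta_4(y)^2$ and to rescale $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}} for $k=8i$]
Write $\eta_j$ for the value of Dedekind's eta function at $j\tau$. The form
\begin{align*}
g(\tau)&=\frac{\eta_8^4\eta_{10}^4-\eta_2^4\eta_{40}^4}{\eta_4^2\eta_{20}^2}\\
&=q+q^5+4q^7-3q^9-4q^{11}-2q^{13}+2q^{17}-4q^{19}-4q^{23}+O(q^{25})
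\end{align*}
belongs to $M_2(\Gamma_0(80))$. It agrees with the newform of $E_{8i}$ up to the Sturm bound $24$, so it is that newform. Also
$$
4g(iy)=\vartheta_2(4y)^2\vartheta_4(20y)^2-\vartheta_2(20y)^2\vartheta_4(4y)^2 .
$$
Lemma~\ref{RZ} now gives
\begin{equation}\label{JL}
J(1,5)-J(5,1)=\frac\pi2\int_0^\infty g(iy)\,\frac{\d y}y=\frac\pi2\,L'(E_{8i},0).
\end{equation}

The left side is the integral of
$$
\varpi=\artanh s\;\d\arctan t-\artanh t\;\d\arctan s
$$
along the arc $(s,t)=(\sigma(y),\sigma(5y))$, run from $(0,0)$ to $(1,1)$. This arc lies in the triangle $0<t<s<1$, and $\varpi$ vanishes on the diagonal. Let $\mathcal D$ be the region between the arc and the diagonal. By Green's theorem,
$$
J(1,5)-J(5,1)=\iint_{\mathcal D}\frac{2(1-s^2t^2)}{(1-s^4)(1-t^4)}\,\d s\,\d t .
$$
To justify this at the corner $(1,1)$, cut $\mathcal D$ along $s=\sigma(y)$. The cut contributes at most $(1-\sigma(5y))\artanh\sigma(y)$, which tends to $0$ with $y$ by \eqref{sigma}.

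Put $r=s/t$, $\rho=r+1/r$ and $z=st+1/(st)$. Then $(\rho,z)$ maps the triangle bijectively onto $2<\rho<z$, and
$$
z^2-\rho^2=\frac{(1-s^4)(1-t^4)}{s^2t^2},\qquad
\frac{2(1-s^2t^2)\,\d s\,\d t}{(1-s^4)(1-t^4)}=\frac{\d z\,\d r}{r\,(z^2-\rho^2)} .
$$
On the arc, $s^2$ and $t^2$ are elliptic moduli related by Jacobi's equation of degree five \cite[Chapter~4]{BB}, which can be written
$$
(s-t)^6=16st\,(1-s^4)(1-t^4),\qquad\text{that is,}\qquad z^2-\rho^2=\frac{(\rho-2)^3}{16}.
$$
Along the arc $\rho$ goes from $\infty$ to $2$. So the arc is the whole of this graph, and $\mathcal D$ is the region above it. Integrating over $z$ and then putting $r=\tan(\theta+\pi/4)$, so that $\rho=2/\cos2\theta$, we obtain
\begin{align*}
J(1,5)-J(5,1)&=\int_1^\infty\arsinh\frac{4\rho}{(\rho-2)^{3/2}}\;\frac{\d r}{1+r^2}\\
&=\int_0^{\pi/4}\arsinh\frac{\sqrt{\cos2\theta}}{\sin^3\theta}\,\d\theta .
\end{align*}
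By Theorem~\ref{integral} with $h=1$, this equals $\frac\pi2\m(P_{8i})$. Comparison with \eqref{JL} gives $\m(P_{8i})=L'(E_{8i},0)$.
\end{proof}

\section{Conclusion}\label{final}

The Rankin--Selberg computation of Section~\ref{rankin} is available in any level. The restriction comes from Section~\ref{modular}, which needs a modular curve of genus one with enough cusps. In higher genus, the symbol of two modular units has to be pushed forward to the elliptic curve. Its support then usually leaves the torsion points, and we know no general way of finding Steinberg relations that bring it back. This is why our argument does not give \eqref{conj} for all $k$.

One integral value of $k$ seems close to the method of Section~\ref{jacobi}. A heuristic calculation, with $\sqrt{\sigma(3y)/\sigma(y)}$ in place of $\sigma(y)$, suggests that Boyd's formula for $k=20$, of conductor $240$, amounts to
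$$
\int_0^{\pi/4}\arsinh\frac{\sqrt{\cos2\theta}}{4\sin^3\theta}\,\d\theta\overset{?}{=}\frac\pi4\,\m(P_{20}).
$$
The extra factor $4$ raises the genus of the underlying curve to two, and we have not been able to prove this identity.

\end{document}
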